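\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bang}{{!}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\dig}{\mathsf{p}}
\newcommand{\der}{\mathsf{d}}
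\newcommand{\con}{\mathsf{c}}
\newcommand{\weak}{\mathsf{w}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\seel}{\mathsf{s}}
\newcommand{\coder}{\bar{\mathsf{d}}}
\newcommand{\cocon}{\bar{\mathsf{c}}}
\newcommand{\coweak}{\bar{\mathsf{w}}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\unzip}{\mathrm{unzip}}
\newcommand{\conc}{\mathrm{concat}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Profunctors, differential linear logic, and supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N10, 18M45, 18F40, 18D60}
\keywords{Profunctor, linear exponential pseudocomonad, codereliction, analytic functor}

\begin{document}

\begin{abstract}
Fiore, Gambino and Hyland proved that the free symmetric monoidal category construction is a linear exponential pseudocomonad on the bicategory of profunctors, and that it has a codereliction. We give a short proof of both statements. The codereliction axioms ask that certain 2-cells be invertible, and we deduce this from one lemma on supports, without computing the 2-cells. The linear exponential structure comes from equations that hold strictly in $\Cat$ and from the equivalence $\bang(A+B)\simeq \bang A\times \bang B$.
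\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Context and motivation}
This paper concerns the reason why analytic functors between presheaf categories can be differentiated. Joyal's analytic functors on sets~\cite{Joyal} have a many-variable generalisation~\cite{FGHW08}, whose coefficients are profunctors $\bang A\to B$. Here $\bang A$ is the free symmetric strict monoidal category on $A$. The construction $\bang$ is a pseudocomonad on the bicategory $\Prof$ of profunctors~\cite{CW,FGHW18}, and derivatives in this setting were studied in~\cite{Fiore05}.

In one dimension, differentiation is axiomatised by a codereliction $\coder_A\co A\to\bang A$ for a linear exponential comonad~\cite{BCLS,Fiore07}. Fiore, Gambino and Hyland~\cite{FGH} formulated these notions for bicategories. Their main result is the following \cite[Theorem~8.1, Proposition~8.2, Theorem~8.6]{FGH}.

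\begin{maintheorem}\leavevmode
\begin{enumerate}[(i)]
\item The pseudocomonad $\bang$ on $\Prof$ admits the structure of a linear exponential pseudocomonad.
\item $\Prof$ has biproducts, their convolution is the coproduct in each hom-category, and the counit $\der_A\co\bang A\to A$ has a left adjoint $\coder_A$.
\item The maps $\coder_A$ form a pseudonatural transformation, which is a codereliction.
\end{enumerate}
\end{maintheorem}

As far as we know, theirs is the only earlier proof. It obtains~(i) from a theory of symmetric pseudocomonoids, together with doctrinal adjunction, duality, the universal property of Day convolution, and the monadicity of symmetric promonoidal categories. It obtains~(iii) by evaluating the relevant pasting diagrams as chains of maps between coends.

\subsection*{Main contributions}
Our first contribution is a proof of~(iii) in which no pasting diagram is evaluated. Each 2-cell in question is the transpose of a simpler one under an adjunction $k_*\dashv k^*$ induced by a functor $k$. Such a transpose is invertible when $k$ is an equivalence between the summands on which the profunctors are non-empty (Lemma~\ref{lem:support}). These summands are found by counting entries of lists. The chain rule axiom, which takes the longest calculation in~\cite{FGH}, becomes the following fact: a list of lists with one entry in total is a singleton together with some empty lists.

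Our second contribution is a direct proof of~(i). Like any monad on a category with finite products, $\bang$ is a symmetric oplax monoidal monad on $\Cat$. Passing from functors to the profunctors they corepresent turns these equations into coherent isomorphisms (Proposition~\ref{prop:monoidal}). It then suffices to check that the two Seely maps are equivalences (Proposition~\ref{prop:seely}). None of the five tools listed above is needed, nor is any coherence property of the Seely maps.

\subsection*{Technical aspects}
Several of the methods are borrowed. The treatment of coherence by uniqueness of corepresenting data is Shulman's~\cite{Shulman,WHS}, and double categories were applied to the monoidal structure of this monad in~\cite{GGV}. Proposition~\ref{prop:seely} is a two-dimensional form of the passage from Seely categories to linear categories~\cite{Bierman}. That one should be able to pass from cofree pseudocoalgebras to all of them is suggested, without proof, in~\cite[Remark~4.14]{FGH}. The equivalence $\bang(A+B)\simeq\bang A\times\bang B$ is already central to~\cite{FGHW08}. Lemma~\ref{lem:support} is an elementary Beck--Chevalley criterion, in the spirit of exact squares~\cite{Guitart}. Related models, based on $(\infty,1)$-categories and on homotopy spans, appear in~\cite{HM,MOV}.

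We take definitions from~\cite{FGH}, but no results. Apart from elementary 2-category theory, we use the symmetric monoidal structure of $\Prof$, strictification, and Theorems~\ref{thm:miranda} and~\ref{thm:beck}. Only the last of these is not already needed to state the theorem.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:linexp} gives a criterion for a pseudocomonad to be linear exponential, and Section~\ref{sec:prof} applies it to $\Prof$. Section~\ref{sec:coder} treats the codereliction.

\subsubsection*{References and conventions}
Our notation for structural maps is that of~\cite{FGH}, and the axioms for monoidal pseudofunctors, transformations and modifications are those of~\cite{DS}. Limits are bicategorical. Every symmetric monoidal bicategory is symmetric monoidally biequivalent to a strict one~\cite{GO}. As in~\cite{FGH}, we therefore state general results for symmetric Gray monoids and transport them to $\Prof$ without comment.

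\section{Preliminaries}\label{sec:prelim}

\subsection*{Profunctors}
A profunctor $F\co A\to B$ between small categories is a functor $B^\op\times A\to\Set$. The composite $GF$ is given by $GF(c,a)=\int^b G(c,b)\times F(b,a)$, and we write its elements as $[y,x]$. The tensor product is the cartesian product, both of categories and of the values of profunctors. Its unit $I$ is the terminal category $\mathsf 1$.

A functor $f\co B\to A$ determines profunctors $f_*\co B\to A$ and $f^*\co A\to B$, by $f_*(a,b)=A[a,fb]$ and $f^*(b,a)=A[fb,a]$. There is an adjunction $f_*\dashv f^*$, whose unit is the action of $f$ on hom-sets and whose counit is composition. If $f$ is an equivalence, so is $f^*$. The Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
(f^*X)(b,e)\cong X(fb,e),\qquad (Yf_*)(c,b)\cong Y(c,fb).
\end{equation}

\begin{lemma}\label{lem:biproducts}
$\Prof$ has finite biproducts. The zero maps are initial in their hom-categories, and the convolution $F+G=\nabla(F\oplus G)\Delta$ is the coproduct of $F$ and $G$. The codiagonal $\nabla\Delta\cong 1+1\Rightarrow 1$ is the counit of an adjunction $\nabla\dashv\Delta$.
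\end{lemma}

\begin{proof}
A profunctor into or out of a disjoint union of categories is a tuple of profunctors, and the resulting matrices compose in the usual way, with pointwise disjoint union as addition. So finite disjoint unions are biproducts, the zero maps are the empty profunctors, and convolution is pointwise disjoint union, naturally in $F$ and $G$. If $\delta\co A+A\to A$ is the fold functor, then $\nabla\cong\delta_*$ and $\Delta\cong\delta^*$. The counit of $\delta_*\dashv\delta^*$ is the identity on each of the two summands of $\delta_*\delta^*\cong 1+1$.
\end{proof}

We say that $M\co A\to B$ is \emph{corepresented} by $f\co B\to A$ if it is equipped with an isomorphism $M\cong f^*$. The elements $u_b\in M(b,fb)$ corresponding to identities are called \emph{universal}. Identities, composites and tensor products of corepresented maps are corepresented, with universal elements $1$, $[u,u']$ and $(u,u')$.

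If $M$ and $N$ are corepresented by the same functor, exactly one 2-cell $M\Rightarrow N$ preserves universal elements. We call it \emph{canonical}. Canonical 2-cells are invertible, and are closed under inverses, vertical and horizontal composition, and tensor products. At corepresented maps, the constraints of the bicategory $\Prof$ and of the pseudofunctor $\otimes$ are canonical. In the symmetric monoidal structure of $\Prof$~\cite{Shulman,WHS}, the associators, unitors and braidings are corepresented by the evident isomorphisms of categories, and the structural modifications are canonical.

\subsection*{Pseudocoalgebras}
Let $(\bang,\dig,\der)$ be a pseudocomonad on a 2-category $\K$, and let $\K^\bang$ be its 2-category of pseudocoalgebras. The forgetful 2-functor $U\co\K^\bang\to\K$ has a right biadjoint, which sends $B$ to the cofree pseudocoalgebra $\bang B$. The transpose of $f\co X\to B$ is $\bang f\circ x$, where $x$ is the structure map of $X$.

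When $\K$ is a symmetric Gray monoid, the pseudocomonad is \emph{symmetric lax monoidal} \cite[Definition~4.6]{FGH} if $\bang$ is a sylleptic lax monoidal pseudofunctor, with structure maps
\[
\mon^2_{A,B}\co\bang A\otimes\bang B\to\bang(A\otimes B),\qquad \mon^0\co I\to\bang I,
\]
the transformations $\dig$ and $\der$ are braided monoidal, and the three constraints of the pseudocomonad are monoidal modifications.

\begin{theorem}[Miranda~\cite{Miranda}]\label{thm:miranda}
For a symmetric lax monoidal pseudocomonad, $\K^\bang$ is a symmetric monoidal bicategory and $U$ is strict symmetric monoidal. The structure map of $I$ is $\mon^0$, and that of $(A,a)\otimes(B,b)$ is $\mon^2(a\otimes b)$.
\end{theorem}

A \emph{descent diagram} is a pseudo-cosimplicial diagram truncated to three objects $D_0,D_1,D_2$, and its bilimit is its \emph{descent object}. For a diagram of categories, this consists of the objects $x\in D_0$ equipped with a normalised cocycle $\xi\co d^1x\cong d^0x$. Call a cone over a descent diagram in $\K^\bang$ \emph{$U$-absolute} if its image under $U$ is a bilimit cone that is preserved by every pseudofunctor. We use Beck's theorem for pseudomonads in the following dual form.

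\begin{theorem}[Le Creurer, Marmolejo and Vitale~\cite{LMV}]\label{thm:beck}
The 2-functor $U$ reflects equivalences, and every $U$-absolute cone is a bilimit cone. Every pseudocoalgebra $A$ is the vertex of a $U$-absolute cone over a descent diagram on the cofree pseudocoalgebras $\bang A$, $\bang\bang A$, $\bang\bang\bang A$.
\end{theorem}

\section{Linear exponential pseudocomonads}\label{sec:linexp}

\begin{definition}[{\cite[Definition~4.12]{FGH}}]
A symmetric lax monoidal pseudocomonad on $\K$ is \emph{linear exponential} if every object $A$ of $\K^\bang$ is a symmetric pseudocomonoid, pseudonaturally and monoidally in $A$. This means that the comultiplications $n_A\co A\to A\otimes A$ and the counits $e_A\co A\to I$ are braided monoidal pseudonatural transformations, and that the constraints of the pseudocomonoids are monoidal modifications.
\end{definition}

Suppose that the unit of a symmetric monoidal bicategory is terminal, with maps $e_A\co A\to I$. Then there are pseudonatural projections
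\[
q_1=1\otimes e_B\co A\otimes B\to A,\qquad q_2=e_A\otimes 1\co A\otimes B\to B .
\]
The monoidal structure is \emph{cartesian} if these always form a product cone. Cartesianness of $\K^\bang$ is offered in~\cite[Remark~4.16]{FGH} as an alternative definition of a linear exponential pseudocomonad. For completeness, we prove the implication that we need, by the standard argument (cf.~\cite[Theorem~2.15]{CKWW}).

\begin{lemma}\label{lem:cartesian}
If the monoidal structure of a symmetric monoidal bicategory $\E$ is cartesian, then the diagonals $n_A$ and the maps $e_A$ make every object a symmetric pseudocomonoid, pseudonaturally and monoidally.
\end{lemma}

\begin{proof}
We may assume that $\E$ is strict in the sense of~\cite{GO}. Its braiding, braiding constraints and syllepsis are then identities whenever an argument is $I$. An iterated tensor product is a product, whose $j$-th projection $q_j$ applies $e$ to the other factors.

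By \emph{coordinates} for $h\co A_1\otimes\dots\otimes A_l\to B_1\otimes\dots\otimes B_m$ we mean isomorphisms $q_jh\cong f_jq_{i(j)}$, one for each $j$, where $f_j\co A_{i(j)}\to B_j$. If two parallel maps have coordinates with the same $f_j$ and $i(j)$, exactly one 2-cell between them commutes with the coordinates. We call it \emph{compatible}. The maps $e_A$ and $n_A$ have coordinates by definition, and the braiding has them by its pseudonaturality with respect to $e$. Coordinates and compatibility pass to composites and tensor products. They also pass to a finer factorisation when the $f_j$ themselves have coordinates, as for $n_{A\otimes B}$. The structural 2-cells of $\E$ are compatible: by naturality, their composite with $q_j$ is computed by replacing all factors but one with $I$, and then they are identities.

Take compatible 2-cells as the constraints of the pseudocomonoids, and as the pseudonaturality cells and monoidal constraints of $n$ and $e$. The pseudonaturality cells are natural in 2-cells, since this holds after composing with each projection. Every other axiom equates two parallel compatible 2-cells.
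\end{proof}

Now let $\K$ be a symmetric Gray monoid with finite products $\with$, $\top$, and let $\bang$ be a symmetric lax monoidal pseudocomonad on it. Let $\seel^0$ be the composite of $\mon^0$ with $\bang I\to\bang\top$. When $\seel^0$ is an equivalence, we let $\weak_A$ be the composite $\bang A\to\bang\top\simeq I$ and put
\begin{equation}\label{eq:seely}
\seel_{A,B}=\bang(\der_A\otimes\weak_B,\ \weak_A\otimes\der_B)\circ\mon^2_{\bang A,\bang B}\circ(\dig_A\otimes\dig_B)\co\ \bang A\otimes\bang B\to\bang(A\with B).
\end{equation}
These are the \emph{Seely maps}.

\begin{proposition}\label{prop:seely}
If $\seel^0$ and all $\seel_{A,B}$ are equivalences, then $\bang$ is a linear exponential pseudocomonad. Moreover, in $\K^\bang$ we have $e_{\bang A}\cong\weak_A$ and
\begin{equation}\label{eq:projections}
\bang\pi_i\circ\seel_{A,B}\cong q_i\qquad(i=1,2).
\end{equation}
\end{proposition}

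\begin{proof}
By Lemma~\ref{lem:cartesian}, it suffices to show that $\K^\bang$ is cartesian. The Seely maps are transposes, so they are pseudocoalgebra morphisms, and they are equivalences in $\K^\bang$ by Theorem~\ref{thm:beck}. Being a right biadjoint, the cofree pseudocoalgebra functor preserves products. Hence $I\simeq\bang\top$ is terminal and $e_{\bang A}\cong\weak_A$. Next, $\seel_{A,B}$ is the transpose of $(\der_Aq_1,\der_Bq_2)$, which gives~\eqref{eq:projections}. Thus $(q_1,q_2)$ is a product cone for any two cofree pseudocoalgebras.

Fix pseudocoalgebras $X$ and $B$, and consider the functors
\begin{equation}\label{eq:comparison}
(q_1,q_2)\co\K^\bang[X,A\otimes B]\longrightarrow\K^\bang[X,A]\times\K^\bang[X,B],
\end{equation}
which are pseudonatural in the pseudocoalgebra $A$. Both sides, as pseudofunctors of $A$, send $U$-absolute cones to bilimit cones. On the left, this is because $(-)\otimes B$ lifts $(-)\otimes UB$ and so preserves $U$-absolute cones. On the right, descent objects commute with products, and the descent object of a constant diagram is its value, since an invertible $\xi$ with $\xi\xi=\xi$ is an identity. By Theorem~\ref{thm:beck}, if \eqref{eq:comparison} is an equivalence for all cofree $A$, then it is one for all $A$. This settles the case where $B$ is cofree. The same argument in the second variable settles the general case.
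\end{proof}

\section{The exponential of profunctors}\label{sec:prof}

\subsection*{The pseudofunctor}
The objects of $\bang A$ are the finite lists of objects of $A$. We write $|\alpha|$ for length, $\alpha\sqcup\alpha'$ for concatenation, and $\bigsqcup\varphi$ for the concatenation of a list of lists. For $F\co A\to B$, put
\[
\bang F(\langle b_1,\dots,b_n\rangle,\langle a_1,\dots,a_m\rangle)=\sum_{\tau}\ \prod_{i=1}^nF(b_i,a_{\tau i}),
\]
where $\tau$ ranges over the bijections $\{1,\dots,n\}\to\{1,\dots,m\}$. For $F=1_A$, this gives the hom-sets of $\bang A$. In particular, morphisms preserve length.

Let $\beta=\langle b_1,\dots,b_n\rangle$ and let $Y$ be a presheaf on $\bang A$. The inclusion of the summand $\tau=1$ induces a bijection
\begin{equation}\label{eq:key}
\int^{a_1,\dots,a_n}\prod_iF(b_i,a_i)\times Y\langle a_1,\dots,a_n\rangle\ \cong\ \int^{\alpha}\bang F(\beta,\alpha)\times Y(\alpha).
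\end{equation}
Indeed, both sides are cocontinuous in $Y$, and for $Y=\bang A[-,\alpha']$ both are $\bang F(\beta,\alpha')$.

Composing bijections and pairing elements gives maps $\bang G\circ\bang F\to\bang(GF)$, which are natural, associative and unital. They are invertible by~\eqref{eq:key}, applied to $G$ with $Y=\bang F(-,\alpha)$. So $\bang$ is a pseudofunctor on $\Prof$. Since $\bang(f^*)=(\bang f)^*$, it preserves corepresented maps and canonical 2-cells, and its constraints at corepresented maps are canonical.

\subsection*{The structural maps}
Consider the natural functors
\[
\sing\co A\to\bang A,\qquad \flt\co\bang\bang A\to\bang A,\qquad \unzip\co\bang(A\times B)\to\bang A\times\bang B,\qquad z\co\bang\mathsf 1\to\mathsf 1,
\]
where $\sing(a)=\langle a\rangle$, $\flt(\varphi)=\bigsqcup\varphi$ and $\unzip=(\bang\pi_1,\bang\pi_2)$. The first two make $\bang$ a monad on the ordinary category $\Cat$. The last two make this monad symmetric oplax monoidal, as each axiom can be checked on projections. We put
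\begin{equation}\label{eq:structure}
\der=\sing^*,\qquad \dig=\flt^*,\qquad \mon^2=\unzip^*,\qquad \mon^0=z^*.
\end{equation}

Let $P$ and $Q$ be expressions built from variables, $\mathsf 1$, $\times$ and $\bang$. They act on tuples of categories, of functors and of profunctors. Let $t\co P\Rightarrow Q$ be a natural transformation built from the four above and from the constraints of $\times$. For $F\co A\to B$, there are functions
\[
t_F\co PF(y,x)\to QF(t_By,t_Ax),
\]
which rearrange a nested tuple of elements just as $t_A$ rearranges a nested tuple of morphisms. They are natural in $F$ and respect composition and identities. They depend only on $t$, and not on how it was built. Indeed, if $C$ is obtained from $A+B$ by adjoining the elements of $F(b,a)$ as morphisms $b\to a$, then $PF(y,x)=PC[y,x]$ and $t_F$ is the action of $t_C$.

We say that a pseudonatural transformation $T\co Q\Rightarrow P$ on $\Prof$ is \emph{corepresented by $t$} if each $T_A$ is corepresented by $t_A$ and each cell $T_F\co PF\circ T_A\Rightarrow T_B\circ QF$ satisfies
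\begin{equation}\label{eq:naturality}
T_F[\xi,u_x]=[u_y,t_F\xi]\qquad(\xi\in PF(y,x)).
\end{equation}
This determines $T_F$, because the elements $[\xi,u_x]$ generate its domain under the action of $QA$. The associators, unitors and braidings of $\Prof$ are corepresented in this sense.

\begin{lemma}\label{lem:pseudonatural}
The maps $\der$, $\dig$ and $\mon^2$ form pseudonatural transformations, corepresented by $\sing$, $\flt$ and $\unzip$.
\end{lemma}

\begin{proof}
For each of these three transformations $t$, identify $(t_B^*\circ QF)(y,q)$ with $QF(t_By,q)$ by~\eqref{eq:yoneda}, and let $T_F[\xi,g]$ be the result of acting on $t_F\xi$ by $g\co t_Ax\to q$. Then~\eqref{eq:naturality} holds, and the axioms for a transformation follow from the properties of $t_F$. It remains to see that $T_F$ is invertible.

For $\sing$ and $\flt$, write $t_By=\beta=\langle b_1,\dots,b_n\rangle$. The domain of $T_F$ at $(y,\alpha)$ is
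\[
\int^{a_1,\dots,a_n}\prod_iF(b_i,a_i)\times\bang A[\langle a_1,\dots,a_n\rangle,\alpha]\ \cong\ \bang F(\beta,\alpha).
\]
For $\sing$ this holds by definition, with $n=1$. For $\flt$, apply~\eqref{eq:key} to $\bang F$, and then to $F$ once for each entry of $y$. For $\unzip$, one application of~\eqref{eq:key} turns the domain into a product of two such coends. In each case the resulting bijection is $T_F$, since $t_F$ preserves the elements whose permutations are identities.
\end{proof}

\begin{proposition}\label{prop:monoidal}
The maps~\eqref{eq:structure} make $\bang$ a symmetric lax monoidal pseudocomonad on $\Prof$.
\end{proposition}

\begin{proof}
Formula~\eqref{eq:naturality} has three consequences.
\begin{enumerate}[(a)]
\item Corepresented transformations are closed under composition, tensor products, $\bang$, and substitution of expressions for variables. For a composite, the cell acts by $[\xi,u,u']\mapsto[u,t\xi,u']\mapsto[u,u',t't\xi]$. For tensor products and $\bang$, the formula is applied entry by entry, and substitution merely specialises it.
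\item If $T$ and $T'$ are corepresented by the same $t$, the canonical 2-cells $T_A\Rightarrow T'_A$ form a modification, since the two sides of the axiom agree on each $[\xi,u_x]$.
\item If $F$ is corepresented, then $T_F$ is canonical, since $t_F$ preserves universal elements.
\end{enumerate}
Each modification or 2-cell that we have to supply fills a diagram which is the opposite of an axiom for a symmetric oplax monoidal monad on $\Cat$. By~(a), its source and target are corepresented by the same natural transformation. By~(b), we may take it to be canonical.

Each coherence axiom equates two pastings with the same boundary. These are built, using $\otimes$ and $\bang$, from the 2-cells just chosen, the constraints of $\Prof$, $\otimes$ and $\bang$, and pseudonaturality cells at corepresented maps. All of these are canonical, the last by~(c). So both pastings are canonical, and they are equal.
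\end{proof}

The pseudocomonad $(\bang,\dig,\der)$ is the one of~\cite{FGHW08,FGH}, written out explicitly.

\begin{theorem}\label{thm:linexp}
The pseudocomonad $\bang$ on $\Prof$ admits the structure of a linear exponential pseudocomonad.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:seely}. The terminal object of $\Prof$ is the empty category $\mathsf 0$, and $\seel^0$ is corepresented by the isomorphism $\bang\mathsf 0\to\mathsf 1$. Hence $\weak_A$ is corepresented by the functor $\mathsf 1\to\bang A$ that picks the empty list $\nil$. It follows that $(\der\otimes\weak,\weak\otimes\der)$ is corepresented by
\[
h\co A+B\to\bang A\times\bang B,\qquad h(a)=(\langle a\rangle,\nil),\quad h(b)=(\nil,\langle b\rangle).
\]
By~\eqref{eq:seely}, $\seel_{A,B}$ is corepresented by $(\flt\times\flt)\circ\unzip\circ\bang h$. This functor splits a list into its entries from $A$ and its entries from $B$. As no morphism matches an entry from $A$ with one from $B$, it is an equivalence, with concatenation as quasi-inverse.
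\end{proof}

\section{Codereliction}\label{sec:coder}

\subsection*{The constraints}
The counit $\der_A=\sing^*$ has the left adjoint $\coder_A=\sing_*$. We write $\eta_A$ and $\varepsilon_A$ for the unit and counit. Together with Lemma~\ref{lem:biproducts}, this proves part~(ii) of the main theorem, which is the standing hypothesis of~\cite[Section~7]{FGH}. We now recall the 2-cells defined there.

Contraction, cocontraction and coweakening are the maps
\[
\con_A=n_{\bang A},\qquad \cocon_A=\bang\nabla_A\circ\seel_{A,A},\qquad \coweak_A=\bang 0_{\mathsf 0,A}\circ\seel^0 .
\]
Comparing projections in $\Prof^\bang$ by means of~\eqref{eq:projections}, we get $\seel\,\con\cong\bang\Delta$ and $\seel\,(1\otimes\coweak)\cong\bang\iota_1$. There is a 2-cell $\kappa\co\iota_1=(1,0)\Rightarrow(1,1)=\Delta$ which is the identity in the first component. Define
\[
\lambda_A\co 1\otimes\coweak_A\Rightarrow\con_A,\qquad \rho_A\co\cocon_A\con_A\Rightarrow 1
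\]
as follows. Up to the isomorphisms just given, $\seel\lambda$ is $\bang\kappa$, and $\rho$ is the image under $\bang$ of the codiagonal $\nabla\Delta\Rightarrow1$.

The \emph{strength constraint} $\sigma_{A,B}$ is the composite
\[
\coder_{A\otimes B}(1\otimes\der_B)\overset{\eta}{\Longrightarrow}\coder_{A\otimes B}(\der_A\coder_A\otimes\der_B)\cong\coder_{A\otimes B}\,\der_{A\otimes B}\,\mon^2(\coder_A\otimes1)\overset{\varepsilon}{\Longrightarrow}\mon^2(\coder_A\otimes1).
\]
The \emph{second pseudocomonad constraint} $\mu_A$ is the composite
\begin{align*}
\cocon_{\bang A}(\coder_{\bang A}\otimes\dig_A)(\coder_A\otimes\coweak_A)
&\overset{\lambda}{\Longrightarrow}\cocon_{\bang A}(\coder_{\bang A}\otimes\dig_A)\,\con_A\,\coder_A\\
&\ \cong\ \cocon_{\bang A}(\coder_{\bang A}\otimes1)(\der_{\bang A}\otimes1)\,\con_{\bang A}\,\dig_A\coder_A\\
&\overset{\varepsilon}{\Longrightarrow}\cocon_{\bang A}\con_{\bang A}\,\dig_A\coder_A
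\overset{\rho}{\Longrightarrow}\dig_A\coder_A .
\end{align*}
The middle step comes from an isomorphism $(1\otimes\dig)\con\cong(\der\otimes1)\con\,\dig$, obtained from $1\cong\der\dig$ and $(\dig\otimes\dig)\con\cong\con\,\dig$.

\begin{definition}[{\cite[Definition~7.5]{FGH}}]
The left adjoint $\coder$ is a \emph{codereliction} if it is pseudonatural and the 2-cells $\eta_A$, $\mu_A$ and $\sigma_{A,B}$ are invertible for all $A$ and $B$.
\end{definition}

We need only the following facts about $\lambda$ and $\rho$.

\begin{lemma}\label{lem:auxiliary}\leavevmode
\begin{enumerate}[(i)]
\item The map $\con_A$ is corepresented by concatenation $\conc\co\bang A\times\bang A\to\bang A$, and $\rho_A$ is the counit of an adjunction $\cocon_A\dashv\con_A$.
\item The 2-cell $\lambda_A$ is bijective at every argument of the form $((\alpha,\nil),\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
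For~(i), we have $\seel\,\con\cong\bang\Delta\cong(\bang\delta)^*$, and a quasi-inverse of $\seel$ is corepresented by concatenation into $\bang(A+A)$. This gives the first claim. For the second, apply $\bang$ to the adjunction of Lemma~\ref{lem:biproducts} and compose with the equivalence $\seel$.

For~(ii), $\pi_1\kappa$ is invertible and $\bang\pi_1\circ\seel\cong1\otimes\weak$ by~\eqref{eq:projections}, so $(1\otimes\weak)\lambda$ is invertible. As $1\otimes\weak$ is corepresented by $\alpha\mapsto(\alpha,\nil)$, the claim follows from~\eqref{eq:yoneda}.
\end{proof}

\subsection*{Supports}
A full subcategory $C_0\subseteq C$ is a \emph{summand} if no morphism joins an object in $C_0$ to an object outside it. A profunctor $Z\co E\to C$ is \emph{supported on} $C_0$ if $Z(c,e)$ is empty whenever $c\notin C_0$. In that case, a 2-cell $Z\Rightarrow W$ is the same thing as a 2-cell between the restrictions $Z|_{C_0}$ and $W|_{C_0}$.

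\begin{lemma}\label{lem:support}
Let $L\dashv R$ be an adjunction in $\Prof$ with $R\cong k^*$, where $k\co C\to D$ restricts to an equivalence between summands $C_0$ and $D_0$. Let $Z\co E\to C$ be supported on $C_0$, and let $X\co E\to D$ be supported on $D_0$. If $\theta\co Z\Rightarrow RX$ is invertible over $C_0$, then its transpose $LZ\Rightarrow X$ is invertible.
\end{lemma}

\begin{proof}
By~\eqref{eq:yoneda}, composition with $R$ is restriction along $k$. So for every $Y\co E\to D$ there are bijections
\[
\Hom(X,Y)\cong\Hom(X|_{D_0},Y|_{D_0})\cong\Hom(RX|_{C_0},RY|_{C_0})\cong\Hom(Z|_{C_0},RY|_{C_0})\cong\Hom(Z,RY).
\]
Their composite is $g\mapsto Rg\cdot\theta$. Under the adjunction, this is precomposition with the transpose of $\theta$, which is therefore invertible by the Yoneda lemma.
\end{proof}

\begin{lemma}\label{lem:first}
The maps $\coder_A$ are pseudonatural, and $\eta_A$ and $\sigma_{A,B}$ are invertible.
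\end{lemma}

\begin{proof}
The functor $\sing$ is an isomorphism onto the summand of lists of length one. Being fully faithful, it has an invertible unit $\eta$. By Lemma~\ref{lem:support}, the transpose $\coder Z\Rightarrow X$ of an invertible 2-cell $Z\Rightarrow\der X$ is invertible whenever $X$ is supported on lists of length one.

By its definition, $\sigma_{A,B}$ is the transpose of an invertible 2-cell, with $X=\mon^2(\coder_A\otimes1)$. Here
\[
X(\gamma,(a,\beta))\cong\bang A[\bang\pi_1(\gamma),\langle a\rangle]\times\bang B[\bang\pi_2(\gamma),\beta],
\]
which is empty unless $|\gamma|=1$. So $\sigma_{A,B}$ is invertible.

For $F\co A\to B$, the mate $\coder_BF\Rightarrow\bang F\circ\coder_A$ of the pseudonaturality cell of $\der$ is the transpose of the invertible 2-cell $F\cong F\der_A\coder_A\cong\der_B\circ\bang F\circ\coder_A$. Here $X(\beta,a)\cong\bang F(\beta,\langle a\rangle)$, which is empty unless $|\beta|=1$. So the mates are invertible. Since mates respect pasting~\cite{KS}, they make $\coder$ pseudonatural, with $\eta$ and $\varepsilon$ as modifications.
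\end{proof}

\begin{lemma}\label{lem:second}
The 2-cell $\mu_A$ is invertible.
\end{lemma}

\begin{proof}
Put
\[
L=\cocon_{\bang A}(\coder_{\bang A}\otimes1),\qquad R=(\der_{\bang A}\otimes1)\,\con_{\bang A},\qquad Z=(1\otimes\dig_A)(\coder_A\otimes\coweak_A),\qquad X=\dig_A\coder_A .
\]
By Lemma~\ref{lem:auxiliary}(i), $L\dashv R$, with counit given by $\varepsilon$ followed by $\rho$, and $R$ is corepresented by
\[
k\co\bang A\times\bang\bang A\to\bang\bang A,\qquad k(\alpha,\psi)=\langle\alpha\rangle\sqcup\psi .
\]
So $\mu_A$ is the transpose of a 2-cell $\theta\co Z\Rightarrow RX$ which is $(1\otimes\dig_A)\lambda_A\coder_A$ composed with isomorphisms. By~\eqref{eq:yoneda},
\[
Z((\alpha,\psi),a)\cong\bang A[\alpha,\langle a\rangle]\times\bang A[\textstyle\bigsqcup\psi,\nil],\qquad X(\varphi,a)\cong\bang A[\bigsqcup\varphi,\langle a\rangle].
\]
Hence $Z$ and $X$ are supported on the summands
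\[
C_0=\{(\alpha,\psi): |\alpha|=1,\ \textstyle\bigsqcup\psi=\nil\},\qquad D_0=\{\varphi: |\bigsqcup\varphi|=1\}.
\]

An object of $D_0$ consists of one singleton and some empty lists. A permutation moves the singleton to the front, and every morphism matches singleton with singleton. So $k\co C_0\to D_0$ is essentially surjective and fully faithful. Finally, up to bijections, the component of $\theta$ at $((\alpha,\psi),a)$ is that of $\lambda_A$ at $((\alpha,\bigsqcup\psi),\langle a\rangle)$. Over $C_0$, this is bijective by Lemma~\ref{lem:auxiliary}(ii). Lemma~\ref{lem:support} now applies.
\end{proof}

\begin{theorem}\label{thm:coder}
The left adjoint $\coder$ of $\der$ is a codereliction on $\Prof$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:first} and~\ref{lem:second}.
\end{proof}

\begin{remark}
The unnamed isomorphisms in the definitions of $\lambda$, $\rho$, $\sigma$ and $\mu$ were never evaluated. So the proof applies to any linear exponential structure on the pseudofunctor $\bang$ whose structural maps are isomorphic to those in~\eqref{eq:structure}, whatever its constraint 2-cells may be. In particular, it applies to the structure as constructed in~\cite{FGH}.
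\end{remark}

\subsection*{Analytic functors}
We end by recovering the derivative. A profunctor $F\co\bang A\to B$ gives the analytic functor that sends a presheaf $X$ on $A$ to the presheaf $\int^\alpha F(-,\alpha)\times X^\alpha$ on $B$, where $X^{\langle a_1,\dots,a_n\rangle}=\prod_iX(a_i)$. Its derivative is $\mathrm dF=F\circ\cocon_A\circ(\coder_A\otimes1)$. Since $\cocon_A$ is left adjoint to $\conc^*$, it is isomorphic to $\conc_*$. Thus~\eqref{eq:yoneda} gives
\[
\mathrm dF(b,(a,\alpha))\cong F(b,\langle a\rangle\sqcup\alpha).
\]
This is the derivative of~\cite{FGH}, and for $A=B=\mathsf 1$ it is that of Joyal~\cite{Joyal}.

\begin{thebibliography}{99}

\bibitem{Bierman} G.~M. Bierman, \emph{What is a categorical model of intuitionistic linear logic?}, TLCA 1995, Lecture Notes in Comput. Sci. 902, 78--93.

\bibitem{BCLS} R.~F. Blute, J.~R.~B. Cockett, J.-S.~P. Lemay and R.~A.~G. Seely, \emph{Differential categories revisited}, Appl. Categ. Structures 28 (2020), 171--235.

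\bibitem{CKWW} A. Carboni, G.~M. Kelly, R.~F.~C. Walters and R.~J. Wood, \emph{Cartesian bicategories II}, Theory Appl. Categ. 19 (2008), 93--124.

\bibitem{CW} G.~L. Cattani and G. Winskel, \emph{Profunctors, open maps and bisimulation}, Math. Structures Comput. Sci. 15 (2005), 553--614.

\bibitem{DS} B. Day and R. Street, \emph{Monoidal bicategories and Hopf algebroids}, Adv. Math. 129 (1997), 99--157.

\bibitem{Fiore05} M. Fiore, \emph{Mathematical models of computational and combinatorial structures}, FoSSaCS 2005, Lecture Notes in Comput. Sci. 3441, 25--46.

\bibitem{Fiore07} M. Fiore, \emph{Differential structure in models of multiplicative biadditive intuitionistic linear logic}, TLCA 2007, Lecture Notes in Comput. Sci. 4583, 163--177.

\bibitem{FGH} M. Fiore, N. Gambino and M. Hyland, \emph{Monoidal bicategories, differential linear logic, and analytic functors}, arXiv:2405.05774.

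\bibitem{FGHW08} M. Fiore, N. Gambino, M. Hyland and G. Winskel, \emph{The cartesian closed bicategory of generalised species of structures}, J. Lond. Math. Soc. 77 (2008), 203--220.

\bibitem{FGHW18} M. Fiore, N. Gambino, M. Hyland and G. Winskel, \emph{Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures}, Selecta Math. 24 (2018), 2791--2830.

\bibitem{GGV} N. Gambino, R. Garner and C. Vasilakopoulou, \emph{Monoidal Kleisli bicategories and the arithmetic product of coloured symmetric sequences}, Doc. Math. 29 (2024).

\bibitem{Guitart} R. Guitart, \emph{Relations et carr\'es exacts}, Ann. Sci. Math. Qu\'ebec 4 (1980), 103--125.

\bibitem{GO} N. Gurski and A.~M. Osorno, \emph{Infinite loop spaces, and coherence for symmetric monoidal bicategories}, Adv. Math. 246 (2013), 1--32.

\bibitem{HM} E. Harington and S. Mimram, \emph{$\infty$-categorical models of linear logic}, FSCD 2025.

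\bibitem{Joyal} A. Joyal, \emph{Foncteurs analytiques et esp\`eces de structures}, Lecture Notes in Math. 1234 (1986), 126--159.

\bibitem{KS} G.~M. Kelly and R. Street, \emph{Review of the elements of 2-categories}, Lecture Notes in Math. 420 (1974), 75--103.

\bibitem{LMV} I.~J. Le Creurer, F. Marmolejo and E.~M. Vitale, \emph{Beck's theorem for pseudo-monads}, J. Pure Appl. Algebra 173 (2002), 293--313.

\bibitem{MOV} P.-A. Melli\`es, F. Olimpieri and L. Vaux Auclair, \emph{An explicit shuffle construction of the homotopy span model of differential linear logic}, MFPS 2026, arXiv:2610.10789.

\bibitem{Miranda} A. Miranda, \emph{Eilenberg--Moore bicategories for opmonoidal pseudomonads}, preprint, 2024.

\bibitem{Shulman} M. Shulman, \emph{Constructing symmetric monoidal bicategories}, arXiv:1004.0993.

\bibitem{WHS} L. Wester Hansen and M. Shulman, \emph{Constructing symmetric monoidal bicategories functorially}, arXiv:1910.09240.

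\end{thebibliography}

\end{document}
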